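\documentclass[secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\GE}{\Gamma_{\!E}}

\begin{document}
\title{Particle creation at an arbitrary rate and the sign change of the lensing-Rees-Sciama spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study how the creation of dark matter, at an arbitrary rate and with zero sound speed, moves the multipole $l_0$ at which the lensing-Rees-Sciama spectrum changes sign. We obtain this spectrum at one loop with exact time dependence, and an explicit formula for $l_0$ for power-law initial spectra. For slopes $-3<n\le-2$ we prove that every creation history confined to $z\lesssim8.6$, which multiplies the comoving mass by at most eight, raises the spectrum at every multipole above that of $\Lambda$CDM at the same distance to last scattering. It therefore raises $l_0$ or removes the sign change. Earlier creation can lower $l_0$. Near the Einstein-de Sitter model we find the response of $l_0$ to any history, with an optimal bound. A constant $\Gamma/3H$ gives no shift at that order, in contrast with an earlier numerical result.
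\end{abstract}

\maketitle

\section{Introduction}

The production of particles by the cosmic expansion has been studied since the work of Parker and Zel'dovich \cite{Parker}. In its macroscopic description, the process acts on the expansion through a negative pressure \cite{Prigogine}. If this pressure is constant, the model cannot be distinguished from $\Lambda$CDM by linear or nonlinear clustering \cite{Ramos,Vargas}. Nunes and Pav\'on \cite{NP} combined other rates with a cosmological constant in order to imitate phantom dark energy, and creation models continue to be tested against data \cite{data}.

One probe of these models is the correlation $Q(l)$ between CMB lensing and the Rees-Sciama (RS) effect \cite{GS}. It is positive where the linear decay of the potential dominates and negative where nonlinear growth does. The multipole $l_0$ of the transition has been computed numerically for $\Lambda$CDM, dynamical dark energy and massive neutrinos \cite{Nishizawa,Junk,others}. Nunes \cite{Nunes} computed it in third-order perturbation theory for three creation rates. For $\Gamma=3\beta H$ he reported that $l_0$ moves from about $640$ to $1008$, $1270$ and $1715$ when $\beta=0.025$, $0.05$ and $0.1$. To our knowledge, no result is available on the direction of the shift for a general rate.

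Here we treat $\Gamma(a)$ as a free function. Our main result is an inequality, Eq.~(\ref{main}), which fixes the direction of the shift for late creation without any expansion in $\Gamma$ or in $\Omega_\Lambda$. We also show that early creation has the opposite effect, and we correct the growth equation used in \cite{Nunes}.

Several tools are borrowed. The fluid equations are those of clustering quintessence \cite{SV}, for which integral solutions with exact time dependence are known \cite{FV}. The method for power-law loop integrals is that of \cite{SF}, applied in \cite{Pohan} to other constant growth rates. What we add are the reduction of the one-loop spectrum to five functions that creation always lowers, the proof of this property, and the resulting laws for $l_0$.

Section II defines $Q(l)$ and Sec.~III describes the models. Section IV solves the linear and nonlinear equations and compares the solutions with $\Lambda$CDM. Section V derives the results on $l_0$, and Sec.~VI gives our conclusions. A dot denotes a derivative with respect to conformal time $\eta$, a prime denotes evaluation at an earlier time $\eta'$, and a bar marks the $\Lambda$CDM reference model.

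\section{Weak lensing and the Rees-Sciama effect}

Let $\Phi$ be the gravitational potential, $r=\eta_0-\eta$ the comoving distance, and $r_*$ its value at last scattering. The temperature shift $2\int\dot\Phi\,d\eta$ is correlated with the lensing potential, and this correlation sets the amplitude of the lensing-RS bispectrum. In the Limber approximation it is \cite{GS,Junk}
\be\label{Q}
Q(l)=2\int_0^{r_*}dr\,\frac{r_*-r}{r_*r^3}\,\frac{\partial P_\Phi(k,\eta_0-r)}{\partial r}\bigg|_{k=l/r},
\ee
where $P_\Phi$ is the power spectrum of $\Phi$ and the derivative is taken at fixed $k$. As in \cite{Nunes}, we neglect radiation and evaluate $P_\Phi$ to one loop.

\section{Cosmological models with particle creation}

Consider a flat universe containing baryons, dark matter and a constant vacuum density $\rho_\Lambda$. Dark matter is created at the rate $\Gamma=3H\gamma(a)$, with $0\le\gamma\le1$. Then \cite{Prigogine,NP}
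\be
\frac{d\ln\rho_{dm}}{d\ln a}=-3(1-\gamma),\qquad p_c=-\gamma\rho_{dm},\qquad H^2=\lambda+\frac{\mu(a)}{a^3},
\ee
where $\lambda=8\pi G\rho_\Lambda/3$ and $\mu=8\pi Ga^3(\rho_b+\rho_{dm})/3$. The comoving mass $\mu$ is nondecreasing.

The total equation of state is $w=-\Omega_\Lambda-\gamma\Omega_{dm}$, and we assume that it tends to a constant above $-1/3$ as $a\to0$. Differentiating the density parameters gives
\be\label{dw}
-\frac{dw}{d\ln a}=3\left[\Omega_b\Omega_\Lambda+(1-\gamma)^2\Omega_{dm}\Omega_\Lambda+\gamma^2\Omega_b\Omega_{dm}\right]+\Omega_{dm}\frac{d\gamma}{d\ln a}.
\ee
With $\cH=aH$ and $\epsilon=\frac32(1+w)$, we have $\dot\cH=(1-\epsilon)\cH^2$ and $0\le\epsilon\le3/2$.

The background does not determine the perturbation of $p_c$. We take the effective sound speed to vanish, as in \cite{Ramos,Nunes}, so that $p_c$ has no gradient in the rest frame of the dark matter. Dark matter and baryons then follow the same geodesic flow, which we take to be irrotational. The condition $\Gamma\ge0$ is imposed on the background only.

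Our reference is the $\Lambda$CDM model with the same $\lambda>0$, the same initial mass $\mu_i$ and the same initial perturbations. The two models are compared at equal conformal time. We choose units and normalize $a$ so that $\mu_i=0.3$ and $\lambda=0.7$. The comparison is made under the following conditions:
\be\label{hyp}
\Gamma=0\ \text{before some initial time},\qquad \mu(\eta_0)\le8\mu_i,\qquad \bar\Omega_m(\eta_0)\ge0.3 .
\ee
The last one says that $\bar a\le1$.

\section{Growth of perturbations}

Inside the horizon, energy conservation, the geodesic equation and the Poisson equation for the total density read
\be\label{fluid}
\dot{\delta\rho}+3\cH\,\delta\rho+\nabla\cdot[(\rho+p+\delta\rho)\bm v]=0,\qquad
\dot{\bm v}+\cH\bm v+\bm v\cdot\nabla\bm v=-\nabla\Phi,\qquad
\nabla^2\Phi=4\pi Ga^2\delta\rho .
\ee
Define
\be
I=\int_0^\eta a^2d\eta,\qquad Y=\frac{I}{a^2},\qquad g=1-\cH Y,\qquad D=\int_0^\eta Yd\eta .
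\ee
These functions satisfy
\be\label{ode}
\dot Y=2g-1,\qquad \dot I=\frac IY,\qquad \dot g=\cH[\epsilon(1-g)-g],
\ee
and the last equation implies $0<g\le3/5$.

In terms of $\varphi=\nabla^2\Phi$ and $\psi=-\nabla\cdot\bm v/Y$, Eqs.~(\ref{fluid}) become
\be\label{sys}
\dot\varphi+\cH\varphi-\epsilon\cH(1-g)\psi=Y\cA[\psi,\varphi],\qquad
Y\dot\psi+g\psi-\varphi=Y^2\cB[\psi,\psi].
\ee
The quadratic terms have the usual Fourier kernels. For $\bm k=\bm p+\bm q$,
\be\label{kern}
\cA(\bm p,\bm q)=\frac{\bm k\cdot\bm p}{p^2},\qquad
\cB(\bm p,\bm q)=\frac{k^2\,\bm p\cdot\bm q}{2p^2q^2},\qquad
\cC\equiv\frac{\cA(\bm p,\bm q)+\cA(\bm q,\bm p)}2-\cB=1-\frac{(\bm p\cdot\bm q)^2}{p^2q^2}.
\ee

\subsection{Linear effects}

The linear solutions of (\ref{sys}) are $(\varphi,\psi)\propto(g,1)$ and $(1-g,-1)/I$. The first is the familiar mode with conserved curvature perturbation \cite{MFB}. We write it as $\varphi=g\delta_0$, where $\delta_0$ is a time-independent Gaussian field with spectrum $P_0(k)$. The baryon density contrast is then $D\delta_0$.

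Equation (\ref{ode}) gives $\dot g=H^2[(1+\epsilon)I-a/H]$, and the differential of the bracket is $I\,d\epsilon$. Hence
\be\label{st}
\dot g=\frac32H^2\int_0^\eta I\,dw .
\ee
The linear signal is thus sourced by changes of $w$, with a positive weight. By (\ref{dw}), the potential cannot grow if $\gamma$ is nondecreasing. A constant $\gamma$ in a universe of dark matter alone leaves it exactly constant, as is known for dark matter with a constant equation of state \cite{Ilic}.

This differs from \cite{Nunes}, whose growth equation reduces in that limit to
\be
\frac{d^2\delta}{da^2}+\frac{3(1+5\gamma)}{2a}\frac{d\delta}{da}+\frac{3(3\gamma^2+8\gamma-1)}{2a^2}\,\delta=0 .
\ee
This is Eq.~(5.1) of \cite{Ramos}, which was derived for constant $p_c$. It lacks the terms in $\dot p/\dot\rho$ that appear in the general Eq.~(4.8) of that paper. Combined with $\Phi\propto\delta/a$, as in \cite{Nunes}, it gives $\Phi\propto a^{-39\gamma/5}$ to first order in the exponent. The correct solution has $\delta\propto a^{1-3\gamma}$ and $\Phi\propto a^2\rho\,\delta={\rm const}$.

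We now collect some bounds on the reference model, omitting bars in this paragraph and the next. Let $\Omega=\Omega_m\ge0.3$ and $f=d\ln D/d\ln a$. For any exponent $j$, the growth equation gives
\be
\frac{d(f-\Omega^j)}{d\ln a}=\Omega^jb_j-\Big(f+\Omega^j+2-\frac32\Omega\Big)(f-\Omega^j),\qquad
b_j=\frac32\Omega^{1-j}-\Omega^j-\frac12+\Big(3j-\frac32\Big)(1-\Omega),
\ee
and $f-\Omega^j\to0$ at early times. We have $b_{1/2}=(\sqrt\Omega-1)/2\le0$. The function $b_{9/16}$ is concave, vanishes at $\Omega=1$ and equals $0.009$ at $\Omega=0.3$, so it is nonnegative in between. Since $g\propto D/a$ in $\Lambda$CDM, Eq.~(\ref{ode}) also expresses $g$ in terms of $f$. Therefore
\be\label{ref1}
\Omega^{9/16}\le f\le\Omega^{1/2},\qquad g=\frac{3\Omega}{3\Omega+2f}\ge\frac{3\sqrt\Omega}{3\sqrt\Omega+2}>0.45 .
\ee

By (\ref{st}), $g$ decreases. Differentiating $-\dot g=aH-(\lambda+5\mu_i/2a^3)I$ gives $-\ddot g=(15\mu_i/2a)(3/5-g)\ge0$. So $-\dot g=\cH g(1-f)$ is largest at $a=1$, where $f\ge0.508$. This gives the first of the following bounds, all valid for $a\le1$:
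\be\label{ref2}
-\dot g\le\kappa\equiv0.232,\qquad \cH^2=\frac{0.3}{a}+0.7a^2>\frac34,\qquad \eta\ge1.8\sqrt{a/\mu_i}\,.
\ee
The second follows from the inequality of arithmetic and geometric means. For the third, $\eta\sqrt{\mu_i/4a}$ decreases with $a$, and at $a=1$ it equals $0.3^{1/6}\,{}_2F_1(\frac23,\frac16;\frac76;0.7)=0.905$.

We can now prove that \emph{under conditions (\ref{hyp}), once creation has started,}
\be\label{gineq}
g(\eta)<\bar g(\eta).
\ee
This does not follow from (\ref{st}) alone, because $w$ may rise when creation stops, and the potential may then grow.

Fix $\eta$, with scale factor $a$, and write $\mu(a)=c^3\mu_i$ with $1<c\le2$. Let $H_c(a')=(\lambda+c^3\mu_i/a'^3)^{1/2}$. Since $\mu$ is nondecreasing, for $a'\le a$ we have
\be
0\le\Delta(a')\equiv\frac1{H(a')}-\frac1{H_c(a')}\le\frac{c^{3/2}-1}{H_c(a')} .
\ee
The model with Hubble rate $H_c$ is the reference model with $a$ multiplied by $c$ and $\eta$ divided by $c$. Put $\eta_c=\int_0^ada'/(a'^2H_c)$. Using $I=\int_0^a da'/H$ we find
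\be
\eta=\eta_c+\int_0^a\frac{\Delta\,da'}{a'^2},\qquad
g(\eta)=\bar g(c\eta_c)-\frac{H}{a}\int_0^a\Delta\,da' .
\ee
If $c\eta_c\ge\eta$, then (\ref{gineq}) follows because $\bar g$ decreases.

Otherwise the bounds (\ref{ref2}) apply, and $\bar g(c\eta_c)-\bar g(\eta)\le\kappa(\eta-c\eta_c)$. With $\sigma^2=\kappa/(aH)$,
\begin{align}
\frac{\bar g(\eta)-g(\eta)}{\kappa}&\ge(c-1)\eta_c-\int_0^a\Delta\Big(\frac1{a'^2}-\frac1{\sigma^2a^2}\Big)da'\nonumber\\
&\ge(c-1)\eta_c-\frac85\,(c^{3/2}-1)\sqrt{\frac{\sigma a}{\mu}} .
\end{align}
In the second line we dropped the range $a'>\sigma a$ and used $H_c\ge\sqrt\mu\,a'^{-3/2}$. After rescaling, (\ref{ref2}) gives $\eta_c\ge1.8\sqrt{a/\mu}$ and $aH>c\sqrt3/2$, so that $\sqrt\sigma<0.72\,c^{-1/4}$. Hence
\be
\frac{\bar g-g}{\kappa}\ge2(c-1)\sqrt{\frac a\mu}\left[0.9-0.576\,\frac{\sinh(\frac34\ln c)}{\sinh(\frac12\ln c)}\right].
\ee
The ratio of hyperbolic sines increases with $c$ and is below $1.54$ at $c=2$. The bracket is therefore positive, which proves (\ref{gineq}).

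Define $J(\eta,\eta')=I'/I=\exp(-\int_{\eta'}^\eta d\eta''/Y)$. From (\ref{ode}) and (\ref{gineq}) we also obtain
\be\label{YJ}
Y\le\bar Y,\qquad D\le\bar D,\qquad J\le\bar J .
\ee

\subsection{Non-linear effects}

Variation of constants turns (\ref{sys}) into
\begin{align}
\psi&=\delta_0+\int_0^{\eta} dD'\left\{(1-J)\cA'+(1-g'+g'J)\cB'\right\},\nonumber\\
\varphi&=g\delta_0+\int_0^{\eta} dD'\left\{c_A\cA'+c_B\cB'\right\},\label{int}
\end{align}
where $dD'=Y'd\eta'$ and
\be
c_A=g+(1-g)J,\qquad c_B=g(1-g')-(1-g)g'J,\qquad g'c_A+c_B=g .
\ee
The creation history enters only through $g(\eta)$. One iteration gives the second-order kernels $\psi_2=D\cB+V\cC$ and $\varphi_2=gD\cB+F\cC$, with
\be
V=\int g'(1-J)\,dD',\qquad S=\int g'J\,dD',\qquad F=gV+S=\int g'c_A\,dD' .
\ee

Write $\int_q=\int d^3q/(2\pi)^3$ and $\bm p=\bm k-\bm q$. The two one-loop contributions to the spectrum of $\varphi$ are
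\begin{align}
P_{22}&=2\int_q\varphi_2(\bm p,\bm q)^2P_0(p)P_0(q),\nonumber\\
P_{13}&=4gP_0(k)\int_qP_0(q)\int dD'\Big\{c_A\Big[g'\frac{\bm k\cdot\bm p}{p^2}\psi_2'+\frac{\bm k\cdot\bm q}{q^2}\varphi_2'\Big]+2c_B\,\cB(\bm p,\bm q)\,\psi_2'\Big\}.
\end{align}
In $P_{13}$, which includes both cross terms, $\psi_2'$ and $\varphi_2'$ have arguments $(\bm k,-\bm q)$. The angular averages needed are
\be
\Big\langle\Big(\frac{\bm k\cdot\bm p}{p^2}+\frac{\bm k\cdot\bm q}{q^2}\Big)\cB(\bm k,-\bm q)\Big\rangle=\big\langle2\cB(\bm p,\bm q)\cB(\bm k,-\bm q)\big\rangle=-\frac{k^2}{6q^2},\qquad
\Big\langle\frac{\bm k\cdot\bm q}{q^2}\,\cC(\bm k,\bm q)\Big\rangle=0 .
\ee
Define
\be
\Sigma=\frac{k^2}3\int_q\frac{P_0(q)}{q^2},\qquad
T_1=\int_qP_0(q)\,\cC(\bm k,\bm q)\,\cC(\bm p,\bm q),\qquad
T_2=\int_qP_0(q)\,\cC(\bm k,\bm q)\frac{\bm k\cdot\bm p}{p^2}.
\ee
By (\ref{kern}), $\int_q2P_0\,\cB(\bm p,\bm q)\,\cC(\bm k,\bm q)=T_2-2T_1$. Using $g'c_A+c_B=g$ we obtain
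\be
P_{13}=4gP_0\Big[-\frac{gD^2}{4}\Sigma+ET_1+(T_2-T_1)\,g\!\int V\,dD\Big],\qquad
E=\int V'\left[g(2g'-1)+2(1-g)g'J\right]dD' .
\ee
For any creation history and any initial spectrum, the result is
\be\label{P}
k^4P_\Phi(k,\eta)=\sum_{i=0}^5X_i(\eta)Z_i(k),
\ee
where, with $\cB$ and $\cC$ evaluated at $(\bm p,\bm q)$,
\be\label{XZ}
\begin{array}{ll}
X_0=g^2,&Z_0=P_0,\\[2pt]
X_1=g^2D^2,&Z_1=2\int_q\cB^2P_0(p)P_0(q)-\Sigma P_0,\\[2pt]
X_2=gDF,&Z_2=4\int_q\cB\,\cC\,P_0(p)P_0(q),\\[2pt]
X_3=F^2,&Z_3=2\int_q\cC^2P_0(p)P_0(q),\\[2pt]
X_4=gE,&Z_4=4P_0T_1,\\[2pt]
X_5=g^2\int V\,dD,\qquad&Z_5=4P_0(T_2-T_1).
\end{array}
\ee
The leading infrared contributions cancel within $Z_1$.

For $P_0=Ak^n$ with $-3<n<-1$ the loop terms converge, and $Z_i=z_iA^2k^{2n+3}$ for $i\ge1$. They can be evaluated by analytic continuation, in which $\Sigma=0$ \cite{SF}. Set $k=1$ and $\nu=-n/2$, and let $q_\perp$ be the component of $\bm q$ normal to $\bm k$. A factor $q_\perp^{2j}$ raises the dimension of the standard one-loop integral by $2j$, so that
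\be
\int_q\frac{q_\perp^{2j}}{q^{2\alpha}p^{2\zeta}}=\frac{j!\,G_j(\alpha,\zeta)}{8\pi^{3/2}},\qquad
G_j(\alpha,\zeta)=\frac{\GE(h-\alpha)\GE(h-\zeta)\GE(\alpha+\zeta-h)}{\GE(\alpha)\GE(\zeta)\GE(2h-\alpha-\zeta)},
\ee
where $h=j+3/2$ and $\GE$ is Euler's function. We use
\be
\cC(\bm p,\bm q)=\frac{q_\perp^2}{p^2q^2},\quad \cC(\bm k,\bm q)=\frac{q_\perp^2}{q^2},\quad
\cB=\frac{1-p^2-q^2}{4p^2q^2},\quad \cB^2=\frac{p^2q^2-q_\perp^2}{4p^4q^4},\quad \bm k\cdot\bm p=\frac{1+p^2-q^2}{2}.
\ee
Let $G_a=G_2(2+\nu,2+\nu)$ and $G_b=G_2(2+\nu,1)$, both positive. Up to the factor $1/8\pi^{3/2}$, the integral of $\cC^2$ is $2G_a$, $T_1$ is $2G_b$, and the other three integrals are
\begin{align}
\cB\,\cC:&\quad\tfrac14[G_1(2+\nu,2+\nu)-2G_1(1+\nu,2+\nu)]=(\nu-1)G_a,\nonumber\\
\cB^2:&\quad\tfrac14[G_0(1+\nu,1+\nu)-G_1(2+\nu,2+\nu)]=\frac{(\nu-1)(2\nu^2+1)}{2\nu-1}G_a,\\
T_2:&\quad\tfrac12[G_1(1+\nu,1)-G_1(\nu,1)]=(1+\nu)G_b .\nonumber
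\end{align}
Therefore
\be\label{z}
z_3=\frac{G_a}{2\pi^{3/2}},\quad z_4=\frac{G_b}{\pi^{3/2}},\quad
z_1=\frac{(\nu-1)(2\nu^2+1)}{2(2\nu-1)}z_3,\quad z_2=(\nu-1)z_3,\quad z_5=\frac{\nu-1}2z_4 .
\ee
All five coefficients are nonnegative when $-3<n\le-2$.

As a check, in the Einstein-de Sitter model $g=3/5$, $V=3D/7$, $F=5gD/7$ and $E=5gD^2/42$. The ratio of the loop term to the linear one is then $\alpha_nD^2Ak^{n+3}/2\pi^2$, with
\be
\alpha_n=2\pi^2\Big(z_1+\frac57z_2+\frac{25}{49}z_3+\frac5{42}z_4+\frac3{14}z_5\Big).
\ee
At $n=-2$ only $z_3=3/32$ and $z_4=3/16$ survive, and we recover the known value $\alpha_{-2}=55\pi^2/392$ \cite{SF}.

We next prove that \emph{under conditions (\ref{hyp}) creation lowers all the time functions,}
\be\label{Xineq}
X_i(\eta)\le\bar X_i(\eta),\qquad i=0,\dots,5 .
\ee
For $i\le3$ this follows from (\ref{gineq}) and (\ref{YJ}), since $F=\int g'Y'[g+(1-g)J]\,d\eta'$ increases with each of $g$, $g'$, $Y'$ and $J$. The last two cases require more work, because $V$ and $E$ contain terms of both signs.

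Consider $X_5$. The function $U=\dot V=S/Y$ obeys $\dot U=g(1-2U/Y)$. In the reference model $gI\propto DI/a$, and (\ref{ref1}) gives
\be
\frac{d\ln(I/a)}{d\ln D}=\frac{gD}{Y^2}=\frac{3\Omega}{2f^2}\in\Big[\frac32,\ \frac32\,\Omega^{-1/8}\Big].
\ee
It follows that
\be\label{ref3}
\bar g'\bar J\le\bar g\Big(\frac{\bar D'}{\bar D}\Big)^{5/2},\qquad
\bar S\le\frac27\,\bar g\bar D,\qquad
\frac{\bar U}{\bar Y}=\frac{\bar S}{\bar Y^2}\le\frac37\,(0.3)^{-1/8}<\frac12 .
\ee
Subtracting the equations for $U$ and $\bar U$,
\be
\frac{d}{d\eta}(\bar U-U)+\frac{2g}Y(\bar U-U)=(\bar g-g)\Big(1-\frac{2\bar U}{\bar Y}\Big)+2g\bar U\Big(\frac1Y-\frac1{\bar Y}\Big)\ge0 .
\ee
The two models agree initially, so $U\le\bar U$ and $0\le V\le\bar V$. This proves the case $i=5$.

For $X_4$, define $\chi(s)=s(2\bar g'-1)+2(1-s)\bar g'\bar J$. We claim that $\chi\ge0$ for $0\le s\le\bar g$. By linearity it is enough to check $s=\bar g$, and only when $\bar g'<1/2$. In that case (\ref{ref1}) gives $\bar\Omega'<4/9$, that is, $\bar a'^3>15/28$. Since $d\ln I/d\ln a=1/(1-g)\le5/2$, we have $\bar J>(15/28)^{5/6}>1/2$. With $0.45<\bar g\le\bar g'<1/2$ this yields $\chi(\bar g)>-0.1\bar g+0.5\bar g>0$.

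The bracket in $E$ increases with $g'$ and $J$, so it is at most $\chi(g)$. As $\chi(g)\ge0$, we may also replace $V'dD'$ by $\bar V'd\bar D'$. Thus $X_4\le e(g)$, where
\be
e(s)=s^2M+s(1-s)N,\qquad M=\int(2\bar g'-1)\bar V'd\bar D',\qquad N=2\int\bar g'\bar J\,\bar V'd\bar D' ,
\ee
and $e(\bar g)=\bar X_4$. It remains to show that $de/ds=2sM+(1-2s)N$ is nonnegative on $[0,\bar g]$. It is linear in $s$ and equals $N\ge0$ at $s=0$, so again we need only check $s=\bar g$.

If $\bar g\ge1/2$, then $M\ge(2\bar g-1)\int\bar Vd\bar D$ because $\bar g$ decreases, and $N\le2\bar g\int\bar Vd\bar D$ by (\ref{ref3}). These two bounds give the claim.

If $\bar g<1/2$, it suffices to show that $M\ge0$. Omitting bars, the equations for $Y$, $I$ and $U$ give
\be
M=\int\frac VI\;d\big[YI(Y-2U)\big],\qquad \frac d{d\eta}\frac VI=\frac{S-V}{YI}.
\ee
The square bracket is nonnegative by (\ref{ref3}). Also $V+S=\int g'dD'\ge gD$ and $S\le2gD/7$, so $V\ge S$ and $V/I$ is nonincreasing. Integration by parts gives $M\ge0$. This completes the proof of (\ref{Xineq}).

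\section{Lensing-RS power spectrum}

Substituting (\ref{P}) into (\ref{Q}),
\be\label{QW}
Q(l)=2\sum_{i=0}^5\int_0^{r_*}dr\,W_i\,\frac{\partial X_i}{\partial r},\qquad
W_i(r)=\frac{r}{l^4}\Big(1-\frac r{r_*}\Big)Z_i\Big(\frac lr\Big).
\ee
For a power law with $-3<n<-1$ this becomes $Q=2Al^{n-4}(\mathcal L-Al^{n+3}\mathcal N)$, where
\be
\mathcal L=\int_0^{r_*}dr\,r^{1-n}\Big(1-\frac r{r_*}\Big)\frac{\partial g^2}{\partial r},\qquad
\mathcal N=-\int_0^{r_*}dr\,r^{-2-2n}\Big(1-\frac r{r_*}\Big)\frac{\partial}{\partial r}\sum_{i=1}^5z_iX_i .
\ee
For any creation history, $Q$ therefore changes sign exactly once if $\mathcal L\mathcal N>0$, and never otherwise. The change occurs at
\be\label{l0}
l_0=\Big(\frac{\mathcal L}{A\,\mathcal N}\Big)^{1/(n+3)} .
\ee

We now compare with the reference model at the same $\eta_0$ and $r_*$, so that both models have the same acoustic angular scale. Our main result is the following.

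\emph{Let $-3<n\le-2$, let conditions (\ref{hyp}) hold, and let $\Gamma\ge0$ be any nonzero creation rate that vanishes for $r>2r_*/3$. Then $Q(l)>\bar Q(l)$ for every $l$. Either $Q$ is positive at all multipoles, or both spectra change sign once and}
\be\label{main}
\frac{l_0}{\bar l_0}\ \ge\ \Big(\frac{\mathcal L}{\bar{\mathcal L}}\Big)^{1/(n+3)}>1 .
\ee
For a reference model with $\Omega_m=0.3$ and last scattering at $z=1090$, the distance $2r_*/3$ corresponds to $z\simeq8.6$.

To prove this, integrate (\ref{QW}) by parts. The weights vanish at both ends and the two models coincide for $r>2r_*/3$, so
\be\label{diff}
Q-\bar Q=2\sum_{i=0}^5\int_0^{2r_*/3}dr\,(\bar X_i-X_i)\,\frac{\partial W_i}{\partial r}.
\ee
By (\ref{z}), each $W_i$ is a nonnegative multiple of $r^m(1-r/r_*)$, with $m=1-n$ for $i=0$ and $m=-2-2n$ otherwise. This function increases for $r<mr_*/(m+1)$, and $m\ge2$ in both cases. By (\ref{Xineq}) every term in (\ref{diff}) is then nonnegative, and by (\ref{gineq}) the term $i=0$ is positive. Hence $\mathcal L>\bar{\mathcal L}$ and $\mathcal N\le\bar{\mathcal N}$. Moreover $\bar{\mathcal L}>0$, because $\bar g$ decreases with time. If $\mathcal N\le0$, then $Q>0$ for all $l$. Otherwise (\ref{l0}) gives (\ref{main}).

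Equations (\ref{Xineq}) and (\ref{diff}) do not need a power law, provided $rZ_i(l/r)\to0$ as $r\to0$. For any such spectrum, $Q(l)\ge\bar Q(l)$ whenever the weights $W_i$ are nondecreasing over the range of distances reached by the creation process. This condition involves the initial spectrum alone. For the linear term it holds as soon as $d\ln P_0/d\ln k\le-1$ for $k\ge3l/2r_*$.

Some restriction on the epoch of creation is necessary. To see this, expand about the Einstein-de Sitter model, treating $\Omega_\Lambda$ and $\gamma$ as small quantities of the same order. We take $r_*=\eta_0$ and put $u=\eta/\eta_0$, so that $a\propto u^2$. At this order (\ref{st}) reads
\be
\frac{d\ln g^2}{du}=\frac4{u^6}\int_0^uu'^5\,dw' ,
\ee
while $\mathcal N$ keeps its Einstein-de Sitter value. Exchanging the order of integration in $\mathcal L$, we find for $-3<n\le-2$
\be\label{law}
\frac{\alpha_nD^2(\eta_0)A}{2\pi^2}\Big(\frac{l_0}{r_*}\Big)^{n+3}=\frac{\int_0^1K_n(u)\,d(\Omega_\Lambda+\gamma\Omega_{dm})}{4B(5,-1-2n)},\qquad
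K_n(u)=4u^5\int_u^1\frac{(1-v)^{1-n}}{v^5}\,dv ,
\ee
where $B$ is the beta function. If the right-hand side is not positive, there is no sign change.

The kernel $K_n$ vanishes at both ends and has a single maximum, at some $u_n<1/(2-n)$. Indeed, $(4u^4)^{-1}dK_n/du$ tends to $+\infty$ at $u=0$, vanishes at $u=1$, and has derivative $u^{-5}(1-u)^{-n}[(2-n)u-1]$. Creation contributes $-\int\gamma\Omega_{dm}\,dK_n$ to the numerator of (\ref{law}). It therefore raises $l_0$ when it acts after $u_n$ and lowers $l_0$ when it acts before.

For $n=-2$ we have $K_{-2}=u(1-u)^4$. With $\Omega_\Lambda=\Omega_{\Lambda0}u^6$, Eq.~(\ref{law}) becomes
\be\label{resp}
\frac{l_0}{\bar l_0}=1+\frac{385}{\Omega_{\Lambda0}}\int_0^1\gamma\,\Omega_{dm}\,(1-u)^3(5u-1)\,du .
\ee
The response changes sign at $u=1/5$, that is, at $z=24$. Its positive and negative parts both have area $256/3125$. Consequently, if $0\le\gamma\Omega_{dm}\le\xi$, then at this order
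\be
\Big|\frac{l_0}{\bar l_0}-1\Big|\le\frac{19712}{625}\,\frac{\xi}{\Omega_{\Lambda0}} .
\ee
The constant is optimal. It is reached by switching creation on, or off, at $z=24$.

These results explain the role of the three rates considered in \cite{Nunes}. In Model I, $\gamma$ is constant and the integral in (\ref{resp}) vanishes. A shift appears only at the next order, for example through the term $\gamma^2\Omega_b\Omega_{dm}$ in (\ref{dw}). In Model II creation switches on late, up to an exponentially small tail, which is the type of history treated in (\ref{main}). In Model III creation switches off, and by (\ref{st}) this transition contributes to the linear signal with a negative sign.

\section{Conclusions}

We have obtained the one-loop lensing-RS spectrum for an arbitrary dark matter creation rate, with exact time dependence. Under conditions (\ref{hyp}), creation lowers the linear potential and each of the five functions that govern its one-loop correction. For slopes $-3<n\le-2$, it follows that any such history confined to $z\lesssim8.6$ moves the sign change to higher multipoles or removes it. This replaces a trend observed for three parametrizations by a proof for a class of free functions.

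The timing of creation matters as much as its size. Near the Einstein-de Sitter model, sufficiently early creation lowers $l_0$, and a constant $\Gamma/3H$ leaves it unchanged at leading order. The multipoles reported in \cite{Nunes} were obtained from a growth equation that holds only for constant creation pressure, and they should be recomputed from (\ref{QW}).

Our results have limits. They assume zero sound speed, no radiation, and the Limber and one-loop approximations. The inequality (\ref{main}) is proved for power laws; for a realistic spectrum we give the exact one-loop formula and a sufficient condition, but we have not evaluated either numerically. The comparison holds the early densities, $\rho_\Lambda$ and $r_*$ fixed, so the two models differ in their present density parameters and in the redshift of last scattering. Other normalizations are covered by (\ref{QW}) and (\ref{l0}), but not by (\ref{main}). Finally, Eq.~(\ref{resp}) is a leading-order result and is not a precise prediction at $\Omega_{\Lambda0}=0.7$.

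\end{document}
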